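\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\id}{{\rm id}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Endomorphisms and period fields of twistor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A theorem of Huybrechts asserts that complex multiplication passes from a
polarized K3 surface to the algebraic fibres of its twistor space off the
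equator. We show that this is false whenever the Picard number is less than
$20$: apart from the two polar fibres, the algebraic fibres have only scalar
Hodge endomorphisms on their transcendental part. We also give short proofs of
two corrected versions, one for period fields and one for irrational K\"ahler
classes.
\end{abstract}

\maketitle

Consider a complex projective K3 surface $S$, its rational transcendental lattice
$T(S)$, and the field $K_S\coloneqq\End_{\rm Hdg}(T(S))$, embedded into $\CC$ by
its action on $H^{2,0}(S)$. Complex multiplication (CM) means that $K_S$ is a CM
field of degree $\dim_\QQ T(S)$. Its maximal totally real subfield is then
$K_S^0\coloneqq K_S\cap\RR$. An ample line bundle $L$ determines a twistor
family $\ks\to\PP^1\simeq S^2$ of K3 surfaces, with $S$ and its complex conjugate
lying over the poles.

The main theorem of \cite[Thm.\ 0.1]{HuyCM} states that if $S$ has CM, then
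every algebraic fibre $S'$ off the equator has CM and satisfies
$K_{S'}^0=K_S^0$. This note began as an attempt to simplify its proof.
\emph{No proof of the full statement can be given, because it is false.}
Our first result determines exactly when it holds.

\begin{thm}\label{thm:main}
Suppose that $S$ has CM, and let $S'$ be any algebraic fibre of the twistor
family of an ample line bundle on $S$.
\begin{enumerate}
\item[{\rm (i)}] If $\rho(S)=20$, or if $S'$ lies over a pole, then $S'$ has CM
and $K^0_{S'}=K^0_S$.
\item[{\rm (ii)}] In all other cases $K_{S'}=\QQ$. In particular, $S'$ does not
have CM.
\end{enumerate}
\end{thm}

Since algebraic fibres are dense, every polarized K3 surface with CM and
$\rho(S)<20$ is a counterexample. The reason is brief. On a surface with CM,
the Galois conjugates of the period are eigenvectors of the CM field and so are
of pure Hodge type. Off the poles, the period of a twistor fibre is
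$\sigma'=u+\ell$, where $u\in (H^{2,0}\oplus H^{0,2})(S)$ and $\ell={\rm c}_1(L)$.
An automorphism $g$ of $\CC$ that is non-trivial on $K_S^0$ moves $u$ into
$H^{1,1}(S)$ but fixes $\ell$. Hence,
$(g\sigma'.\sigma')=(g\sigma'.\bar\sigma')=(\ell.\ell)\ne0$, and $g\sigma'$ is
not of pure type on $S'$.

What does pass to the fibres is a property of the \emph{period field} $k_{S'}$,
the field generated by the ratios of the periods of a holomorphic two-form.
The next theorem has the same hypotheses as the original one.

\begin{thm}\label{thm:period}
Suppose that $S$ has CM and write $K_S=F(\sqrt{-\delta})$ with $\delta\in
F\coloneqq K_S^0$. In the twistor family of an ample line bundle, let $S'$ be an
algebraic fibre over a point of the unit sphere at height $a\neq0$ above the
plane of the equator.
\begin{enumerate}
\item[{\rm (i)}] One has $a^2\in F$ and $k_{S'}=F(a\sqrt{-\delta})$. In
particular, $F$ is the maximal totally real subfield of $k_{S'}$.
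\item[{\rm (ii)}] The algebra of $\QQ$-linear endomorphisms of $T(S')$ that
preserve the line $H^{2,0}(S')$ is $k_{S'}$, and $\dim_{k_{S'}}T(S')=1$.
\item[{\rm (iii)}] If $\rho(S)<20$, the fibres for which $k_{S'}$ is a CM field
and those for which it is not both lie over dense subsets of $\PP^1$.
\end{enumerate}
\end{thm}

Alternatively, one can keep the original conclusion and change the K\"ahler
class.

\begin{thm}\label{thm:Kaehler}
Suppose that $S$ has CM and let $F\coloneqq K_S^0$. For the twistor family of a
K\"ahler class $\omega\in\NS(S)\otimes\RR$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] Every algebraic fibre $S'$ has CM with $K_{S'}^0=F$.
\item[{\rm (ii)}] Some algebraic fibre $S'$ off the poles has CM with
$K_{S'}^0=F$.
\item[{\rm (iii)}] After rescaling, $\omega\in\NS(S)\otimes F$ and
$(\omega.\tau\omega)=0$ for every embedding $\tau\colon F\to\RR$ other than the
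inclusion.
\end{enumerate}
Such classes $\omega$ exist whenever $\rho(S)\geq10$.
\end{thm}

The closest earlier result to Theorem \ref{thm:main}(ii) is
\cite[Cor.\ 5.4]{HuyCM}, which excludes CM on the equator. Theorem
\ref{thm:period}(i),(ii) is in substance what the computation with a primitive
element in \cite[Sec.\ 3.3, 3.4]{HuyCM} establishes; here an orthogonal basis of a
plane replaces that computation. That the field depends only on the height is
due to Vigan\`o \cite[Thm.\ 0.1]{Vig}, who relies on \cite{HuyCM} and therefore
states it for $K_{S'}$. The eigenspace methods below are those of Zarhin
\cite{Zarhin} and van Geemen \cite{vG}. To the best of my recollection, the idea
of preserving an endomorphism along a twistor line by taking an eigenvector as
the K\"ahler class appears in Schlickewei's thesis \cite{Sch}. I know of no
earlier correction of \cite{HuyCM}.\footnote{Statements in
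\cite{HuyCM,HuyBr,Vig} are numbered as in the arXiv versions. None of them is
used in our proofs.}

\medskip

\noindent
{\bf Outline:} Section \ref{sec:Twistor} lists the facts about twistor families
that we need. Section \ref{sec:Hodge} contains the linear algebra, including a
criterion for CM (Proposition \ref{prop:criterion}). The core of the paper is
Proposition \ref{prop:scalar} in Section \ref{sec:Fibres}, which depends only on
Lemma \ref{lem:basic}. That section also computes the period fields and gives an
explicit counterexample, which locates the error in \cite{HuyCM} (Remark
\ref{rem:error}). The three theorems are deduced in Section \ref{sec:K3}.

\section{Twistor families and their periods}\label{sec:Twistor}

We use only standard facts, for which see \cite[Sec.\ 3.F]{HKLR} and
\cite[Ch.\ 1, 3, 7]{HuyK3}.

\subsection{The twistor sphere}
The intersection form on $H\coloneqq H^2(S,\QQ)$ has signature $(3,19)$. The real
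and imaginary parts of a generator of $H^{2,0}(S)$ span an oriented positive
plane $P\subset H_\RR$. A K\"ahler class $\omega$ extends it to the positive
three-space
$$W\coloneqq P\oplus\RR\cdot\omega.$$
The fibres $\ks_t$ of the twistor family of $\omega$ share the underlying
oriented manifold of $S$, and hence the quadratic space $H$. Sending $t$ to the
plane $P_t$ of $\ks_t$ identifies $\PP^1$ with the set of oriented planes in $W$
or, by taking unit normals $\nu_t$, with the unit sphere in $W$. The
\emph{height} of $t$ is $a\coloneqq(\nu_t.\omega)/\sqrt{(\omega.\omega)}$. The
\emph{poles}, $a=\pm1$, are the two orientations of $P$. The \emph{equator},
$a=0$, consists of the planes that contain $\omega$.

\subsection{Algebraic fibres}
By the Lefschetz theorem, $\NS(\ks_t)_\QQ=H\cap P_t^\perp$. The fibre $\ks_t$ is
algebraic if and only if this space contains a class $h$ with $(h.h)>0$. Such a
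class does not lie in the negative definite space $W^\perp$, so
\begin{equation}\label{eqn:cut}
P_t=W\cap h^\perp.
\end{equation}
In this case $T(\ks_t)\coloneqq\NS(\ks_t)_\QQ^\perp\subset H$ is non-degenerate
with exactly two positive directions, and none of its non-zero elements is
orthogonal to $P_t$.

\section{Hodge structures of K3 type: Conjugates of the period}\label{sec:Hodge}

By an \emph{irreducible Hodge structure of K3 type} we mean a rational quadratic
space $T$ of signature $(2,r-2)$ with a line $T^{2,0}=\CC\cdot\sigma\subset T_\CC$
such that $(\sigma.\sigma)=0$, $(\sigma.\bar\sigma)>0$, and
\begin{equation}\label{eqn:irred}
(\sigma.\gamma)\ne0\quad\text{for all }0\ne\gamma\in T.
\end{equation}
We put $P_T\coloneqq\langle{\rm Re}(\sigma),{\rm Im}(\sigma)\rangle_\RR$,
$T^{0,2}\coloneqq\CC\cdot\bar\sigma$, and $T^{1,1}\coloneqq(P_T^\perp)_\CC$. For
any orthogonal basis $x,y$ of $P_T$, the isotropic vector $\sigma$ can be scaled
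so that
\begin{equation}\label{eqn:theta}
\sigma=x+\theta y\quad\text{with}\quad\theta^2=-(x.x)/(y.y).
\end{equation}

For any rational quadratic space $V$, the group $\Aut(\CC)$ acts on
$V_\CC=V\otimes_\QQ\CC$ through the second factor. This action commutes with
rational linear maps and satisfies $(gx.gy)=g((x.y))$.

\subsection{Three fields}
Let $K_T\coloneqq\End_{\rm Hdg}(T)$. Following \cite{HuyCM}, we also consider
the algebra $L_T\supset K_T$ of all $\varphi\in\End_\QQ(T)$ with
$\varphi(\sigma)\in\CC\cdot\sigma$, and the \emph{period field} $k_T\subset\CC$
generated by the ratios $(\sigma.\gamma)/(\sigma.\gamma')$ with
$\gamma,\gamma'\in T\setminus\{0\}$. Adjoints are denoted by $\varphi^*$. The
first lemma is classical, cf.\ \cite{Zarhin}.

\begin{lem}\label{lem:basic}
The eigenvalue on $\sigma$ defines an injection $L_T\hookrightarrow\CC$. If
$\varphi\in K_T$ has eigenvalue $\lambda$, then
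\begin{equation}\label{eqn:Hodge}
(\varphi(z).\bar\sigma)=\lambda\cdot(z.\bar\sigma)\quad\text{for all }z\in T_\CC.
\end{equation}
If moreover $\bar\lambda=\pm\lambda$, then $\varphi^*=\pm\varphi$.
\end{lem}

\begin{proof}
If $\varphi(\sigma)=0$, then $(\sigma.\varphi^*(\gamma))=0$ for all $\gamma\in T$,
so $\varphi^*=0$ by (\ref{eqn:irred}). Equation (\ref{eqn:Hodge}) is clear for
$z=\sigma$, and both sides vanish on $T^{1,1}\oplus T^{0,2}$. It says that
$\varphi^*(\bar\sigma)=\lambda\bar\sigma$, i.e.\
$\varphi^*(\sigma)=\bar\lambda\sigma$. The last assertion now follows from the
first.
\end{proof}

Thus, $K_T\subset L_T$ are number fields inside $\CC$. We set
$K_T^0\coloneqq K_T\cap\RR$ and say that $T$ has \emph{CM} if $K_T$ is a CM field
of degree $r$. The next lemma is close to \cite[Rem.\ 2.11]{HuyCM}.

\begin{lem}\label{lem:small}
If $\sigma\in T\otimes k$ for a number field $k\subset\CC$ of degree at most $r$,
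then $k$ has degree $r$ and $k=k_T=L_T$.
\end{lem}

\begin{proof}
The map $\pi\colon T\to k$, $\gamma\mapsto(\sigma.\gamma)$, is injective by
(\ref{eqn:irred}) and hence bijective. This gives $[k:\QQ]=r$ and $k_T=k$. The
equation $\varphi(\sigma)=\lambda\sigma$ is equivalent to
$\pi\circ\varphi^*=\lambda\cdot\pi$. It therefore has a solution
$\varphi\in\End_\QQ(T)$ exactly when $\lambda\in k$.
\end{proof}

\subsection{A criterion for complex multiplication}
Fix a totally real number field $F\subset\RR$ of degree $n$. The letter $\tau$
runs through its embeddings into $\RR$, and $\id$ is the inclusion. Let $V$ be a
rational quadratic space. A subspace $U\subset V_\RR$ is \emph{defined over} $F$
if it is spanned by vectors in $V_F\coloneqq V\otimes F$. Applying $\tau$ to their
coefficients gives vectors that span the \emph{conjugate} subspace
$\tau U\subset V_\RR$, which has the same dimension.

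\begin{definition}
A subspace $U\subset V_\RR$ is \emph{adapted to} $F$ if it is defined over $F$
and $U\perp\tau U$ for all $\tau\ne\id$.
\end{definition}

The conjugates of an adapted subspace are pairwise orthogonal, since
$\Aut(\CC)$ permutes the embeddings transitively.

\begin{lem}\label{lem:eigen}
Suppose that $F$ acts on $V$ by self-adjoint endomorphisms, and let
$V_\tau\subset V_\RR$ be the subspace on which it acts through $\tau$. Then
$V_\id$ is adapted to $F$ and has dimension $\dim_FV$.
\end{lem}

\begin{proof}
The dimension is read off from $F\otimes_\QQ\RR\simeq\prod_\tau\RR$. The linear
equations defining $V_\id$ have coefficients in $F$, and $\tau$ turns them into
those defining $V_\tau$. Distinct $V_\tau$ are orthogonal by self-adjointness.
\end{proof}

The following is a variant of \cite[Lem.\ 3.2]{vG}, with a direct proof.

\begin{prop}\label{prop:criterion}
An irreducible Hodge structure $T$ of K3 type has CM with $K_T^0=F$ if and only
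if $P_T$ is adapted to $F$. In this case $T_\RR=\bigoplus_\tau\tau P_T$ and
$K_T=L_T=k_T$.
\end{prop}

\begin{proof}
If $T$ has CM with $K_T^0=F$, then by Lemmas \ref{lem:basic} and \ref{lem:eigen}
the eigenspace $T_\id$ is a plane adapted to $F$. It contains $P_T$ and so equals
it.

Conversely, let $P_T$ be adapted to $F$. For $\tau\ne\id$ the plane $\tau P_T$
lies in $P_T^\perp$ and is therefore negative definite. So the $n$ conjugates of
$P_T$ are definite and pairwise orthogonal, which gives $2n\leq r$. Choose the
basis $x,y$ in (\ref{eqn:theta}) inside $T_F$. By definiteness, $\theta^2\in F$ is
totally negative, so $F(\theta)$ is a CM field of degree $2n$. Lemma
\ref{lem:small} yields $r=2n$ and $L_T=k_T=F(\theta)$. In particular,
$P_T^\perp=\bigoplus_{\tau\ne\id}\tau P_T$. An element of $L_T$ is rational and
preserves $P_T$. Hence, it preserves every $\tau P_T$ and thus $T^{1,1}$. This
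proves $L_T=K_T$.
\end{proof}

\section{Hodge theory of the algebraic fibres}\label{sec:Fibres}

Fix an irreducible Hodge structure $T$ of K3 type, write $P\coloneqq P_T$, and
form the orthogonal sum
$$V\coloneqq T\oplus\QQ\cdot\ell\quad\text{with}\quad d\coloneqq(\ell.\ell)\ne0.$$

\subsection{Endomorphisms}
Here is the Hodge theoretic form of Theorem \ref{thm:main}(ii). It does not
require $T$ to have CM.

\begin{prop}\label{prop:scalar}
Assume $K_T^0\ne\QQ$. Let $T'\subset V$ be a subspace that carries, for the
restricted form, an irreducible Hodge structure of K3 type with period
$\sigma'=u+\ell$, where $u\in P_\CC$. Then $K_{T'}=\QQ$.
\end{prop}

\begin{proof}
Choose $f\in K_T^0$ with irrational eigenvalue $\mu$. It is self-adjoint and acts
on $P_\CC$ as the scalar $\mu$. Let $\varphi\in K_{T'}$, say
$\varphi(\sigma')=\lambda\sigma'$.

Suppose that $g\in\Aut(\CC)$ does not fix $\mu$. Then $f(gu)=g(\mu)\cdot gu$ and
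$f(\bar u)=\mu\cdot\bar u$ force $(gu.\bar u)=0$. Since $g\ell=\ell$, we obtain
$$(g\sigma'.\bar\sigma')=(gu.\bar u)+(\ell.\ell)=d.$$
As $T'$ and $\varphi$ are rational, $g\sigma'$ lies in $T'_\CC$ and
$\varphi(g\sigma')=g(\lambda)\cdot g\sigma'$. Hence, (\ref{eqn:Hodge}) for $T'$
and $z=g\sigma'$ reads $g(\lambda)\cdot d=\lambda\cdot d$.

So every element of $\Aut(\CC)$ fixes $\mu$ or $\lambda$. The stabilizer of $\mu$
is a proper subgroup, and no group is the union of two proper subgroups.
Therefore, all of $\Aut(\CC)$ fixes $\lambda$, i.e.\ $\lambda\in\QQ$.
\end{proof}

\subsection{Period fields}
From now on $d$ is a positive integer and $W\coloneqq P\oplus\RR\cdot\ell$. For
$v\in T$ define
$$P_v\coloneqq W\cap(\ell+v)^\perp\quad\text{and}\quad
T_v\coloneqq V\cap(\ell+v)^\perp.$$
As $(\ell.\ell+v)=d\ne0$, the space $P_v$ is a plane not containing $\ell$. The
next lemma corresponds to \cite[Prop.\ 3.2]{HuyCM}.

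\begin{lem}\label{lem:param}
Let $P'\subset W$ be a plane not containing $\ell$. Then $V\cap P'^\perp$ is
either zero or spanned by a unique class $\ell+v$ with $v\in T$. In the second
case $P'=P_v$.
\end{lem}

\begin{proof}
We have $W=P'+\RR\cdot\ell$. A class in $T$ orthogonal to $P'$ is thus orthogonal
to $W$, and so vanishes by (\ref{eqn:irred}). Hence, $V\cap P'^\perp$ injects
into the line $V/T$.
\end{proof}

Suppose $d+(v.v)>0$. Then $T_v$ has signature $(2,r-2)$ and, by the lemma, either
orientation of $P_v$ makes it an irreducible Hodge structure of K3 type. Let $x$
be the orthogonal projection of $v$ to $P$ and put $\xi\coloneqq(x.x)\geq0$. The
vector $\ell+x\in W$ is normal to $P_v$, so the height $a$ of $P_v$ satisfies
\begin{equation}\label{eqn:height}
a^2=d/(d+\xi).
\end{equation}

\begin{prop}\label{prop:period}
Assume that $T$ has CM by $F(\sqrt{-\delta})$, where $\delta\in F=K_T^0$, and that
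$d+(v.v)>0$. Then $\xi\in F$ and
$$k_{T_v}=L_{T_v}=F(a\sqrt{-\delta}).$$
This field has degree $r$ and meets $\RR$ in $F$. It is a CM field if and only if
$d+\xi$ is totally positive.
\end{prop}

\begin{proof}
The case $v=0$ is part of Proposition \ref{prop:criterion}, so let $v\ne0$. Then
$x\ne0$ by (\ref{eqn:irred}). Since $P$ is defined over $F$, we have $x\in T_F$
and $\xi\in F$. Let $j\in K_T$ be the endomorphism with eigenvalue
$\sqrt{-\delta}$ and put $y\coloneqq j(x)\in P\cap T_F$. From $j^*=-j$ we get
$(y.v)=(y.x)=0$ and $(y.y)=\delta\xi$. Hence,
$$y\quad\text{and}\quad x'\coloneqq x-(\xi/d)\cdot\ell$$
form an orthogonal basis of $P_v$ contained in $T_v\otimes F$, and
$(x'.x')=\xi+\xi^2/d=\xi/a^2$. By (\ref{eqn:theta}), the period of $T_v$ is
$$y\pm a\sqrt{-\delta}\cdot x'.$$
The number $a\sqrt{-\delta}$ is not real and its square lies in $F$. So
$F(a\sqrt{-\delta})$ has degree $r$ and meets $\RR$ in $F$, and Lemma
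\ref{lem:small} applies. Finally, $\delta$ is totally positive, so this field is
totally imaginary exactly when $a^2=d/(d+\xi)$ is totally positive.
\end{proof}

\begin{cor}\label{cor:dense}
Assume that $T$ has CM and $r>2$. Among the planes $P_v$ with $d+(v.v)>0$, those
for which $k_{T_v}$ is a CM field and those for which it is not are both dense in
the space of planes in $W$.
\end{cor}

\begin{proof}
The component of $v$ in the summand $\tau P$ of $T_\RR$ is $\tau x$, and its
square is $\tau(\xi)$. Fix $0\ne x_0\in P$ and an embedding $\tau_1\ne\id$. Choose
$z$ in the negative definite plane $\tau_1P$ with
$$d<-(z.z)<d+(x_0.x_0).$$
If $v\in T$ is close to $x_0$ or to $x_0+z$, then $d+(v.v)>0$ and $P_v$ is close
to $W\cap(\ell+x_0)^\perp$. In the first case $d+\xi$ is totally positive, and in
the second $d+\tau_1(\xi)<0$. It remains to note that $T$ is dense in $T_\RR$ and
that the planes $W\cap(\ell+x_0)^\perp$ are dense among all planes in $W$.
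\end{proof}

\subsection{An example of rank four}\label{sec:example}
The following counterexample is independent of Proposition \ref{prop:scalar}.
Let $T$ be the orthogonal sum of two hyperbolic planes, with isotropic bases
$e_1,f_1$ and $e_2,f_2$ such that $(e_1.f_1)=(e_2.f_2)=1$. Put
$$u_1\coloneqq\sqrt2\,e_1+f_1,\qquad u_2\coloneqq\sqrt2\,e_2+f_2,\qquad
\sigma\coloneqq u_1+iu_2.$$
Then $(u_1.u_1)=(u_2.u_2)=2\sqrt2$, and the periods $1,\sqrt2,i,i\sqrt2$ of
$\sigma$ are linearly independent over $\QQ$. The conjugates $-\sqrt2\,e_1+f_1$
and $-\sqrt2\,e_2+f_2$ are orthogonal to $P$. By Proposition
\ref{prop:criterion}, $T$ has CM by $\QQ(\sqrt2,i)$.

Take $v\coloneqq me_1$ with an integer $m\ne0$, so that $d+(v.v)=d>0$. A basis
of $T_v$ is
$$e_1,\quad f_1'\coloneqq f_1-(m/d)\cdot\ell,\quad e_2,\quad f_2,$$
and $P_v$ is spanned by $\sqrt2\,e_1+f_1'$ and $u_2$. The endomorphism
$$\varphi\colon\quad e_1\mapsto f_1',\quad f_1'\mapsto2e_1,\quad
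e_2\mapsto f_2,\quad f_2\mapsto2e_2$$
acts on $P_v$ as $\sqrt2$. By Lemma \ref{lem:basic} it is the only rational
endomorphism of $T_v$ that does so, and if it were a Hodge endomorphism it would
be self-adjoint. However,
$$(\varphi(e_1).f_1')=m^2/d\ne0=(e_1.\varphi(f_1')).$$
Hence, $\sqrt2\notin K_{T_v}$. Here $\xi=m^2/(2\sqrt2)$, so $k_{T_v}$ is a CM
field if and only if $m^2<2\sqrt2\,d$.

The example is geometric. Two integral hyperbolic planes split off the K3
lattice, with a complement of signature $(1,17)$. By the surjectivity of the
period map \cite[Ch.\ 7]{HuyK3}, $T=T(S)$ for a projective K3 surface $S$ with
$\rho(S)=18$, and $\ell$ may be any ample class on $S$.

\begin{remark}\label{rem:error}
The error in \cite{HuyCM} lies in Remark 2.6(ii) there. It claims that rational
endomorphisms $\varphi,\psi$ with $\varphi(\sigma)=\lambda\sigma$ and
$\psi(\sigma)=\bar\lambda\sigma$ are adjoint. The map $\varphi=\psi$ above refutes
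this. The argument given considers the space $T''$ of \emph{rational} solutions
$\gamma$ of
$$\bar\lambda\cdot(\sigma.\gamma)=(\sigma.\varphi(\gamma)),$$
and infers $\bar\sigma\in T''_\CC$ from the fact that $\bar\sigma$ is a solution.
But the equation has complex coefficients, so its rational solutions need not
span its complex ones. For $T_v$ one finds $T''=\langle e_2,f_2\rangle$.

The claim enters the main theorem through \cite[Lem.\ 2.12]{HuyCM}. The case
$m=1$ above contradicts that lemma and also the implication
(ii)$\Rightarrow$(i) of \cite[Prop.\ 2.13]{HuyCM}: the period field can be a CM
field of degree $r$ although the Hodge structure does not have CM. Since
Proposition \ref{prop:scalar} allows $d<0$, the generalization
\cite[Prop.\ 2.11]{HuyBr} fails for $d\ne0$ and $r>2$ as well. Its case $d=0$ is
not affected.
\end{remark}

\section{Consequences for K3 surfaces}\label{sec:K3}

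Let $S$ be a K3 surface with CM, and put $T\coloneqq T(S)$ and $F\coloneqq K_S^0$.
The degree of $F$ is $n=11-\rho(S)/2$. By Proposition \ref{prop:criterion}, the
plane $P$ of $S$ is adapted to $F$. The plane of an algebraic twistor fibre $S'$
is denoted $P'$.

\subsection{Ample classes}
Take $\omega=\ell={\rm c}_1(L)$ and $V=T\oplus\QQ\cdot\ell\subset H$. Since
$P'\subset V_\RR$, we have $V^\perp\subset\NS(S')_\QQ$. Hence,
\begin{equation}\label{eqn:NS}
\NS(S')_\QQ=V^\perp\oplus(V\cap P'^\perp)\quad\text{and}\quad T(S')\subset V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over a pole, $P'=P$. If $\rho(S)=20$, then $F=\QQ$, and $W$ is defined over
$\QQ$, as is $P'$ by (\ref{eqn:cut}). In both cases $P'$ is adapted to $F$, and
Proposition \ref{prop:criterion} gives (i).

In all other cases $F\ne\QQ$ and $P'\ne P$. The period of $S'$ can then be scaled
to the form $u+\ell$ with $u\in P_\CC$. Proposition \ref{prop:scalar} applied to
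$T(S')\subset V$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The space $V^\perp$ is negative definite. By (\ref{eqn:NS}) and Lemma
\ref{lem:param}, the algebraic fibres off the equator are therefore exactly those
with $P'=P_v$ for some $v\in T$ with $d+(v.v)>0$, and then $T(S')=T_v$. Now apply
Proposition \ref{prop:period} and Corollary \ref{cor:dense}.
\end{proof}

\subsection{Irrational K\"ahler classes}
Put $N\coloneqq\NS(S)_\QQ$, so that $H=T\oplus N$. Condition (iii) of Theorem
\ref{thm:Kaehler} says that the line $\RR\cdot\omega\subset N_\RR$ is adapted to
$F$. For a rational K\"ahler class this happens only if $F=\QQ$.

\begin{proof}[Proof of Theorem \ref{thm:Kaehler}]
Assume (iii). As $T\perp N$, the space $W=P\oplus\RR\cdot\omega$ is adapted to
$F$. By (\ref{eqn:cut}), so is the plane $P'$ of every algebraic fibre.
Proposition \ref{prop:criterion} gives (i).

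For (i)$\Rightarrow$(ii) we only need an algebraic fibre off the poles. Let $h$
be the sum of a non-zero class in $T$ and a large multiple of an ample class. Then
$(h.h)>0$ and $h\not\perp P$, so the plane $W\cap h^\perp$ provides one.

Assume (ii). By Proposition \ref{prop:criterion}, $P'\ne P$ is adapted to $F$. So
it contains a vector $w=u+c\,\omega\in H_F$ with $u\in P$ and $c\ne0$. The
decomposition $H=T\oplus N$ is rational, whence $u\in T_F$ and $c\,\omega\in N_F$.
For $\tau\ne\id$ we find
$$(c\,\omega.\tau(c\,\omega))=(w.\tau w)-(u.\tau u)=0,$$
which is (iii).

Finally, let $\rho(S)\geq10$, so $n\leq6$. Choose $\eta\in F$ with $\eta>0$ and
$\tau(\eta)<0$ for all $\tau\ne\id$. Let $M$ be the space $F$ with the form
${\rm Tr}_{F/\QQ}(\eta xy)$. It has signature $(1,n-1)$, and by Lemma
\ref{lem:eigen} the positive line $M_\id$ is adapted to $F$. Diagonalize $M$ with
entries $b_1,\ldots,b_{n-1}<0<b_n$. By Meyer's theorem \cite[Ch.\ IV, \S3]{Serre},
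a non-degenerate indefinite rational form of rank at least five is isotropic and
hence represents every rational number. We can therefore successively choose
pairwise orthogonal vectors in $N$ with squares $b_1,\ldots,b_n$: at each step,
the orthogonal complement of the vectors already chosen is indefinite of rank at
least $\rho(S)-n+1\geq5$. This embeds $M$ into $N$ and produces a class
$\omega_0\in N_\RR$ of positive square that spans a line adapted to $F$.

Pick $\omega_1$ in the ample cone with the same square, and choose the sign of
$\omega_0$ so that $(\omega_0.\omega_1)\leq0$. Then $z\coloneqq\omega_0-\omega_1$
has positive square, and the reflection in $z^\perp$ maps $\omega_0$ to
$\omega_1$. The ample cone is open in $N_\RR$, so the reflection given by a
rational vector close to $z$ still maps $\omega_0$ into it. The image is a
K\"ahler class, and it satisfies (iii) because rational isometries preserve
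adapted subspaces.
\end{proof}

\subsection{Fields of definition}
Tretkoff \cite{Tretkoff} proved that a projective K3 surface which is defined
over $\bar\QQ$ and whose period field is algebraic has CM. This was used in
\cite[Cor.\ 5.9]{HuyCM} for the fibres over the equator. The same reasoning now
applies to all fibres off the poles.

\begin{cor}
Suppose that $S$ has CM and $\rho(S)<20$. In the twistor family of an ample line
bundle on $S$, no algebraic fibre off the poles can be defined over $\bar\QQ$.
\end{cor}

\begin{proof}
The space $W$ is defined over $F$, and by (\ref{eqn:cut}) so is $P'$. Hence,
$k_{S'}$ is algebraic by (\ref{eqn:theta}). If $S'$ were defined over $\bar\QQ$,
it would have CM, contrary to Theorem \ref{thm:main}(ii).
\end{proof}

\end{document}
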